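# Complete hyper-reflexivity of free semigroupoid algebras: a characterization and two counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaëck and Power proved that the free semigroupoid algebra of a finite directed graph is completely hyper-reflexive. We determine exactly which countable graphs have this property, and we compute the complete distance constant up to universal factors. We also construct a tree whose algebra is not hyper-reflexive, and a graph whose algebra is hyper-reflexive but not completely hyper-reflexive.

## 1. Results

For a unital weakly closed algebra $\mathcal A\subset B(H)$ and $T\in B(H)$, put
$$\beta(T)=\sup_{P\in\operatorname{Lat}\mathcal A}\|P^\perp TP\|=\sup\{|\langle Tx,y\rangle|:\ \|x\|,\|y\|\le1,\ y\perp\mathcal Ax\}.$$
The *distance constant* is the least $C\le\infty$ such that $\operatorname{dist}(T,\mathcal A)\le C\beta(T)$ for all $T$. For a countable directed graph $G$, let $\kappa(G)$ and $\kappa_c(G)$ be the distance constants of $\mathcal L_G$ and $\mathcal L_G\bar\otimes B(\ell^2)$. The algebra $\mathcal L_G$ is *hyper-reflexive* if $\kappa(G)<\infty$, and *completely hyper-reflexive* if $\kappa_c(G)<\infty$. Always $\kappa\le\kappa_c$.

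### Previous results

Jaëck and Power [11] proved that $\kappa_c(G)<\infty$ for finite graphs, without an explicit bound. Using Bercovici's theorem [2], Kribs and Power [13, 14] obtained $\kappa(G)\le3$ for countable graphs such that $\mathcal L_G'$ contains two isometries with orthogonal ranges. Helmer [10] has related results for Hardy algebras. For a single loop, Davidson [3] proved $\kappa\le19$, which Kliś and Ptak [12] improved to $13$. For other representations, Fuller and Kennedy [8] proved hyper-reflexivity in the one-vertex case, and Davidson, Dor-On and Li [4] proved reflexivity for all graphs.

To my knowledge, the following questions have remained open.

* Is $\mathcal L_G$ hyper-reflexive for every graph [14, Problem 2.8]? A characterization is requested in [13, Remark 10.9].
* Does hyper-reflexivity of an operator algebra imply complete hyper-reflexivity? See [11, Section 3], [5] and [7].

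### What is new

Paths are written from right to left: $\nu\mu$ has *initial segment* $\mu$ and *final segment* $\nu$. Vertices are paths of length zero. Let $V_0$ be the set of vertices at which only finitely many paths end, and let $G_0$ be the induced subgraph. It is acyclic, and it contains every path that ends in $V_0$.

Write $t\preceq u$ if the word $t$ is a prefix of the word $u$. An *out-tree of depth $n$ at $v$* is a family $(\lambda_t)$ of paths in $G_0$ with source $v$, indexed by the words of length at most $n$ in $\{+,-\}$, such that
$$\lambda_t\text{ is an initial segment of }\lambda_u\iff t\preceq u .$$
An *in-tree* is defined in the same way, with "range" and "final segment". Let $h^+(v)$ and $h^-(v)$ be the suprema of the depths of out-trees and in-trees at $v$. These are versions of the Horton–Strahler number. Put
$$h(G)=\sup_{v\in V_0}\max\{h^+(v),h^-(v)\},$$
with $h(G)=0$ if $V_0$ is empty.

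**Theorem A.** *For every countable directed graph,*
$$\tfrac15\sqrt{\lfloor h(G)/2\rfloor}\ \le\ \kappa_c(G)\ \le\ 11\sqrt{1+h(G)} .$$
*In particular, $\mathcal L_G$ is completely hyper-reflexive if and only if $h(G)<\infty$.*

If $G$ has $N<\infty$ vertices and possibly infinitely many edges, then $h(G)\le N-1$, so $\kappa_c(G)\le11\sqrt N$. A directed line with doubled edges shows that this order is sharp. If every vertex receives an edge, then $V_0=\emptyset$ and $\kappa_c(G)\le11$.

Both questions above have negative answers.

**Theorem B.** *There is a locally finite countable tree $G$, in which every vertex emits exactly one edge, such that $\mathcal L_G$ is not hyper-reflexive. Moreover, $\kappa$ is unbounded on finite trees.*

**Theorem C.** *There is a countable graph with $\kappa(G)\le9$ and $\kappa_c(G)=\infty$.*

The proofs also give the constant $2+\sqrt2$ for the analytic Toeplitz algebra (Section 3), and show that a tensor product of two nest algebras need not be hyper-reflexive (Corollary 5). We do not characterize ordinary hyper-reflexivity. Theorems B and C show that both behaviours occur when $h(G)=\infty$.

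## 2. Notation and basic estimates

The space $\mathcal H_G$ has an orthonormal basis $(\xi_\mu)$ indexed by paths. The algebra $\mathcal L_G$ is the weakly closed algebra generated by the operators $L_\nu\xi_\mu=\xi_{\nu\mu}$, where undefined products give zero.

Fix a separable Hilbert space $K$, and put $H=\mathcal H_G\otimes K$ and $\mathcal A=\mathcal L_G\bar\otimes B(K)$. The invariant projections of $\mathcal A$ are the $P\otimes I$ with $P\in\operatorname{Lat}\mathcal L_G$. Extending operators by zero shows that the distance constant of $\mathcal A$ is at most $\kappa_c(G)$.

Let $R_\mu(\xi_\nu\otimes\eta)=\xi_{\nu\mu}\otimes\eta$ and $H_\mu=R_\mu H$. Then $R_\mu R_\nu=R_{\nu\mu}$, and $R_\mu$ maps $H_{r(\mu)}$ isometrically onto $H_\mu$. By the commutant theorem of [13], $\mathcal A$ is the commutant of the $R_\mu$. Equivalently, a bounded operator $A$ belongs to $\mathcal A$ if and only if
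$$A(\xi_\nu\otimes\eta)=R_\nu A(\xi_{r(\nu)}\otimes\eta)\qquad\text{for all }\nu,\eta.\tag{1}$$

Two paths are *incomparable* if neither is an initial segment of the other. The corresponding invariant subspaces $H_\mu$ are then orthogonal. An *antichain* is a set of pairwise incomparable paths. A vector is *finitely supported* if it involves only finitely many $\xi_\mu$.

Fix $T\in B(H)$. Write $\beta=\beta(T)$ and $T_\mu=R_\mu^*TR_\mu\in B(H_{r(\mu)})$.

**Lemma 1.**

(a) *If $\mathcal E$ is an antichain and $P$ projects onto $\bigoplus_{\mu\in\mathcal E}H_\mu$, then $\|TP-\sum_{\mu\in\mathcal E}R_\mu T_\mu R_\mu^*\|\le\sqrt5\,\beta$.*

(b) *If $\mu,\nu$ are incomparable and have the same range, then $\|T_\mu-T_\nu\|\le2\beta$.*

(c) *Let $\gamma$ be a closed path of positive length at $w=r(\mu)$, and let $x,y\in H_w\cap\ker R_\gamma^*$. Then*
$$|\langle(T_{\gamma\mu}-T_\mu)x,y\rangle|\le(1+\sqrt2)\beta\|x\|\|y\|.$$

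(d) *Let $\nu_1,\dots,\nu_m$ be pairwise incomparable, and let $x_i,y_i\in H_{r(\nu_i)}$ satisfy*
$$\sum\|x_i\|^2\le1,\qquad\sum\|y_i\|^2\le1,\qquad\sum\langle Ax_i,y_i\rangle=0\quad(A\in\mathcal A).\tag{2}$$
*Then $|\sum\langle T_{\nu_i}x_i,y_i\rangle|\le\beta$.*

*Proof.* (a) Split $\mathcal E$ into two parts by independent fair coins, and let $P_1,P_2$ be the corresponding invariant projections. The off-diagonal part of $PTP$ is $2\,\mathbb E(P_1TP_2+P_2TP_1)$, which has norm at most $2\beta$. Its range is orthogonal to that of $P^\perp TP$, which has norm at most $\beta$.

(b) The partial isometries $W_\pm=(R_\mu\pm R_\nu)/\sqrt2$ have orthogonal invariant ranges, and $T_\mu-T_\nu=W_+^*TW_-+W_-^*TW_+$.

(c) For $|\zeta|=1$ and $0<a<1$, put
$$W=\zeta R_\gamma|_{H_w},\qquad x'=(W-a)x,\qquad y'=\sum_{k\ge0}a^kW^ky.$$
Since $(W-a)^*y'=0$, we have $R_\mu y'\perp\mathcal AR_\mu x'$. Therefore
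$$|\langle T_\mu x',y'\rangle|\le\beta\sqrt{\frac{1+a^2}{1-a^2}}\,\|x\|\|y\|.$$
The average of $\langle T_\mu x',y'\rangle$ over $\zeta$ is $a\langle(T_{\gamma\mu}-T_\mu)x,y\rangle$. Take $a^2=\sqrt2-1$.

(d) For any signs $\epsilon_i$, the vectors $x=\sum\epsilon_iR_{\nu_i}x_i$ and $y=\sum\epsilon_iR_{\nu_i}y_i$ lie in the unit ball, and $y\perp\mathcal Ax$. Average $\langle Tx,y\rangle$ over the signs. ∎

For a set $F$ of vertices, let $P_F=\sum_{v\in F}L_v\otimes I$ and $d_F(T)=\inf_{A\in\mathcal A}\|(T-A)P_F\|$. If $F_1,\dots,F_m$ partition the vertices, then approximants of the form $\sum A_iP_{F_i}$ give
$$\operatorname{dist}(T,\mathcal A)^2\le\sum_i d_{F_i}(T)^2.\tag{3}$$

Let $\mathcal E_F$ be the set of paths that meet $F$ for the first time at their endpoint. It is an antichain, and it includes the vertices of $F$. Put $D_F=\sum_{\mu\in\mathcal E_F}R_\mu T_\mu R_\mu^*$. By Lemma 1(a),
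$$\|(T-D_F)P_F\|\le\sqrt5\,\beta.\tag{4}$$

Call $F$ *convex* if every path with both ends in $F$ stays in $F$. Suppose that $F$ is convex and that uniformly bounded operators $X_w\in B(H_w)$, $w\in F$, satisfy
$$X_{s(\rho)}R_\rho=R_\rho X_{r(\rho)}\quad\text{for every path }\rho\text{ in }F.\tag{5}$$
Every path ending in $F$ is uniquely $\rho\mu$, with $\mu\in\mathcal E_F$ and $\rho$ in $F$. Hence the operator $(\sum_{\mu\in\mathcal E_F}R_\mu X_{r(\mu)}R_\mu^*)P_F$ satisfies (1), and
$$d_F(T)\le\sqrt5\,\beta+\sup_{\mu\in\mathcal E_F}\|T_\mu-X_{r(\mu)}\|.\tag{6}$$

## 3. The upper bound in Theorem A

**Lemma 2.** *Let $F$ be convex.*

(i) *If each component of the induced graph is a finite or infinite directed line with a first vertex, then $d_F(T)\le(\sqrt5+3)\beta$. A single vertex counts as a line.*

(ii) *If each component is a directed cycle, then $d_F(T)\le(\sqrt5+4+\sqrt2)\beta$.*

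*Proof.* Fix a component $C$. Let $v$ be its first vertex in case (i), and any vertex in case (ii). Let $\lambda_j$ be the path of length $j$ in $C$ starting at $v$. The spaces $H_{\lambda_j}$ form a chain of invariant subspaces of $H_v$.

Arveson's formula [1] says that nest algebras have distance constant at most one. The distance is attained by weak compactness. So some $X\in B(H_v)$ leaves the chain invariant and satisfies $\|T_v-X\|\le\beta$.

In case (ii) we modify $X$ by the usual Toeplitz averaging. Let $\gamma$ be the cycle based at $v$, and let $S=R_\gamma|_{H_v}$. Replace $X$ by a weak cluster point of the Cesàro means of $S^{*m}XS^m$. The new $X$ leaves the chain invariant and satisfies $S^*XS=X$. Since $SH_v$ belongs to the chain, $XS=SX$. For finitely supported vectors, Lemma 1(c) applies to $\gamma^m$ for all large $m$. This gives
$$\|T_v-X\|\le(2+\sqrt2)\beta.\tag{7}$$

In both cases, for $w\in C$, let $\lambda(w)$ be the shortest $\lambda_j$ ending at $w$, and put $X_w=R_{\lambda(w)}^*XR_{\lambda(w)}$. Then $XR_{\lambda_j}=R_{\lambda_j}X_{r(\lambda_j)}$ for all $j$, which implies (5).

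Let $\mu\in\mathcal E_F$ end at $w\in C$. Either $\mu=v=\lambda(w)$, or $\mu$ does not start at $v$ and is incomparable with $\lambda(w)$. By Lemma 1(b),
$$\|T_\mu-X_w\|\le2\beta+\|T_v-X\|.$$
Now apply (6). ∎

For a single loop, $X\in\mathcal A$. Thus (7) shows that the analytic Toeplitz algebra has complete distance constant at most $2+\sqrt2$.

Call a vertex *wide* if some infinite antichain consists of paths ending there. Every vertex reachable from a wide vertex is wide.

**Lemma 3.** *If $F$ is the set of wide vertices, then $d_F(T)\le(\sqrt5+2+\sqrt2)\beta$.*

*Proof.* No edge leaves $F$, so $P_FH=\bigoplus_{\mu\in\mathcal E_F}H_\mu$. Both $D_F$ and the elements of $\mathcal AP_F$ are block diagonal for this decomposition. Let $0<c<d_F(D_F)$. By (4), it suffices to show that $c\le(2+\sqrt2)\beta$.

Give $B(H)$ the topology defined by the functionals $\langle\,\cdot\,x,y\rangle$ with $x,y$ finitely supported. The unit ball is compact, and $\mathcal AP_F$ is closed by (1). So we can strictly separate $D_F$ from $\mathcal AP_F+c\,\mathrm{Ball}$. This gives a finitely supported finite-rank functional of norm one that vanishes on $\mathcal AP_F$ and has modulus greater than $c$ at $D_F$.

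Discard its off-diagonal blocks, and take singular value decompositions of the diagonal blocks. We obtain $\mu_1,\dots,\mu_m\in\mathcal E_F$, not necessarily distinct, and finitely supported $x_i,y_i\in H_{r(\mu_i)}$ satisfying (2), with
$$\Big|\sum\langle T_{\mu_i}x_i,y_i\rangle\Big|>c.$$
By Lemma 1(b) and (c), all but finitely many paths $\nu$ ending at $r(\mu_i)$ satisfy
$$|\langle(T_\nu-T_{\mu_i})x_i,y_i\rangle|\le(1+\sqrt2)\beta\|x_i\|\|y_i\|.$$
Since $r(\mu_i)$ is wide, there is an antichain $\mathcal C_i$ of $m$ such paths.

We can choose pairwise incomparable $\nu_i\in\mathcal C_i$. Indeed, choose a longest path in $\bigcup\mathcal C_i$ as the representative of an antichain containing it. It is comparable with at most one member of each other antichain. Delete those members and continue by induction.

Lemma 1(d) now gives $c\le(1+\sqrt2)\beta+\beta$. ∎

**Proof of the upper bound.** Assume $h=h(G)<\infty$. We partition the vertices into the wide vertices, the set $V_0$, and the remaining set $V_1$.

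Let $w\in V_1$. The antichain $\mathcal E_{\{w\}}$ is finite, but infinitely many paths end at $w$. So there is a first-return loop $\gamma$ at $w$. It is unique, since a second one $\delta$ would give the infinite antichain $\{\delta\gamma^m\}$. It is simple, since otherwise it could be shortened. Every edge of the strong component of $w$ lies on a first-return loop, so this component is the cycle $\gamma$. All its vertices lie in $V_1$.

If $u$ is reachable from $w$ and lies outside this cycle, let $\lambda$ be a shortest path from $w$ to $u$. Then $\{\lambda\gamma^m\}$ is an antichain, so $u$ is wide. Thus $V_1$ is convex, and Lemma 2(ii) applies to it.

Along edges of $G_0$, the function $h^-$ is nondecreasing and $h^+$ is nonincreasing. So the level sets of $h^--h^+$ are convex, and there are at most $2h+1$ of them. Both $h^+$ and $h^-$ are constant along each edge within a level set.

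If two distinct edges lead from $v$ to vertices with $h^+\ge n$, then $h^+(v)\ge n+1$. The analogous statement holds for $h^-$. So the graph induced on a level set has in-degrees and out-degrees at most one. It has no cycles and no backward infinite lines, and Lemma 2(i) applies.

By (3) and Lemmas 2 and 3,
$$\operatorname{dist}(T,\mathcal A)^2\le\big(32+59+28(2h+1)\big)\beta^2\le121(1+h)\beta^2.\qquad∎$$

## 4. The lower bound in Theorem A

Assume $h(G)\ge2n$ with $n\ge1$. We prove that $\kappa_c(G)\ge\sqrt n/5$. We construct a matrix over a group algebra that is close to $\mathcal A$ in the regular representation, but far from $\mathcal A$ in every finite-dimensional representation. The use of finite quotients is modelled on Wassermann's non-exactness argument [16].

### 4.1. A Coxeter group

Let $\Gamma$ have generators $s_w$, indexed by the sign words $w$ with $1\le|w|\le n$. The relations are $s_w^2=1$, and $s_ws_{w'}=s_{w'}s_w$ whenever $w\preceq w'$. This is a right-angled Coxeter group. It is finitely generated and linear, hence residually finite.

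Let $\ell$ be word length. We use two standard facts [6, Chapter 4].

* For each $g\in\Gamma$, the generators $s$ with $\ell(sg)<\ell(g)$ generate a finite group. Here this means that they commute.
* If $\Gamma'$ is generated by some of the generators, each coset $\Gamma'g$ contains a $g_0$ with $\ell(g'g_0)=\ell(g')+\ell(g_0)$ for all $g'\in\Gamma'$.

Let $\Gamma$ act on $\ell^2(\Gamma)$ on the left, and let $q_w$ be the coordinate projection onto $\{g:\ell(s_wg)<\ell(g)\}$. The two facts give the following.

**(F1)** $q_wq_{w'}=0$ unless one of $w,w'$ is a prefix of the other.

**(F2)** For each word $w_1\cdots w_n$, we can write $\ell^2(\Gamma)=(\mathbb C^2)^{\otimes n}\otimes K'$ so that $s_{w_1\cdots w_j}$ and $q_{w_1\cdots w_j}$ act on the $j$-th factor as $\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\begin{pmatrix}0&0\\0&1\end{pmatrix}$.

Let $\mathcal W$ be the set of sign words of length at most $2n$. The letter $u$ will denote words of length exactly $2n$. For $t=w_1\epsilon_1w_2\epsilon_2\cdots\in\mathcal W$, let $w(t)=w_1w_2\cdots$ be the word of its odd-position letters. Define the projection
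$$p_t=\prod_{1\le j\le|t|/2}\tfrac12(1+\epsilon_js_{w_1\cdots w_j})\in\mathbb C\Gamma .$$
Summing first over the letters $\epsilon_j$ gives
$$\sum_{u\succeq t}p_u=2^{\,n-|w(t)|}p_t,\qquad\sum_{|t|=2k}p_t=2^k.\tag{8}$$

We shall also use the following almost-orthogonality estimate. If finitely many projections satisfy $\|\Pi_k\Pi_l\|\le2^{-|k-l|/2}$, then the Schur test gives
$$\Big\|\sum\Pi_k\Big\|=\big\|[\Pi_k\Pi_l]_{k,l}\big\|\le\sum_{j\in\mathbb Z}2^{-|j|/2}<6.\tag{9}$$

### 4.2. Passing to finite quotients

For a matrix $Y$ over $\mathbb C\Gamma$, let $Y^\pi$ be its image under a unitary representation $\pi$ on $K_\pi$. For $e\in B(K_\pi)$, write $Y^\pi e$ for $Y^\pi(I\otimes e)$. In finite dimensions, $\tau$ is the normalized trace and $\|a\|_\tau^2=\tau(a^*a)$.

**Lemma 4.** *Let $Y_1,\dots,Y_m$ be finite matrices over $\mathbb C\Gamma$ with $\|Y_i^{\rm reg}\|\le5$, and let $\varepsilon>0$. There are a finite-dimensional unitary representation $\pi$ and a projection $e\in B(K_\pi)$ with $\tau(e)>1-\varepsilon$ and $\|Y_i^\pi e\|\le5+\varepsilon$ for all $i$.*

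*Proof.* Choose regular representations $\pi_j$ of finite quotients whose normalized characters converge pointwise to the indicator function of the identity. The matrices $(Y_i^*Y_i)^{\pi_j}$ are uniformly bounded. Their eigenvalue distributions converge in moments, and hence weakly, to a measure supported in $[0,25]$.

So their spectral subspaces for $[(5+\varepsilon)^2,\infty)$ have dimension $o(\dim\pi_j)$. The $K_{\pi_j}$-coordinates of all vectors in these subspaces span a space of dimension $o(\dim\pi_j)$. Let $e$ project onto its orthogonal complement, and take $j$ large. ∎

Take $K=\ell^2(\mathcal W)\otimes K_\pi$, and let $\theta_{t,t'}$ be the matrix units on $\ell^2(\mathcal W)$. We will construct a matrix $T$ over $\mathbb C\Gamma$, indexed by pairs (path, word), with the following properties.

**(P0)** Its nonzero rows and columns involve only paths ending in some finite set $F\subset V_0$.

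**(P1)** $\operatorname{dist}(T^{\rm reg},\mathcal A)\le5$.

**(P2)** $\operatorname{dist}(T^\pi e,\mathcal A)^2\ge n\tau(e)$ for every finite-dimensional $\pi$ and every projection $e\in B(K_\pi)$.

These properties suffice. Each $P\in\operatorname{Lat}\mathcal L_G$ commutes with all $L_v$, so it restricts to the finite-dimensional space $\sum_{v\in F}L_v\mathcal H_G$. Choose a finite $\varepsilon$-net $(P_i)$ among these restrictions. By (P1), Lemma 4 applies to the matrices $P_i^\perp TP_i$. With $C=\sup_\pi\|T^\pi\|<\infty$, we get $\beta(T^\pi e)\le5+\varepsilon+2C\varepsilon$. By (P2),
$$\sqrt{n(1-\varepsilon)}\le\kappa_c(G)(5+\varepsilon+2C\varepsilon).$$
Letting $\varepsilon\to0$ gives the lower bound.

### 4.3. Construction from an in-tree

Let $(\lambda_t)_{t\in\mathcal W}$ be an in-tree, and let $\mathcal W_0$ be the set of words of even length less than $2n$. For $t\in\mathcal W_0$ and a path $\omega$, put $\sigma_t(\omega)=\pm1$ if $\lambda_{t\pm}$ is a final segment of $\omega$. Otherwise put $\sigma_t(\omega)=0$.

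For $t\in\mathcal W_0$ and $r(\mu)=s(\lambda_t)$, let $T$ have the entry $\sigma_t(\lambda_t\mu)p_t$ in row $(\lambda_t\mu,\emptyset)$ and column $(\mu,t)$. All other entries are zero. Property (P0) is clear.

*Proof of (P1).* Put $Q_w=\bigvee_{w'\succeq w}q_{w'}$. By (F1) and (F2), the projections $Q_{w(t)+}$ and $Q_{w(t)-}$ are orthogonal and commute with $p_t$. Define
$$a_t=p_t(Q_{w(t)+}-Q_{w(t)-}),\qquad A=\sum_{t\in\mathcal W_0}L_{\lambda_t}\otimes\theta_{\emptyset,t}\otimes a_t\in\mathcal A.$$
Each column of $T-A$ has at most one nonzero entry, so $(T-A)(T-A)^*$ is diagonal. Its entry at $(\omega,\emptyset)$ is
$$\sum_t(\sigma_t(\omega)p_t-a_t)^2,\tag{10}$$
summed over those $t\in\mathcal W_0$ for which $\lambda_t$ is a final segment of $\omega$.

If there are any words $t\in\mathcal W$ for which $\lambda_t$ is a final segment of $\omega$, they are the prefixes of a single word $t^*$. Extend $t^*$ to $u=w_1\epsilon_1\cdots w_n\epsilon_n$. The term $t=t^*$ of (10), if present, is at most $1$. Every other term has $\sigma_t(\omega)=w_{k+1}$, where $|t|=2k$, and is at most
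$$4p_t(1-Q_{w_1\cdots w_{k+1}})\le4\Pi_k,\qquad\Pi_k:=p_t\prod_{j>k}(1-q_{w_1\cdots w_j}).$$
By (F2), $\|\Pi_k\Pi_l\|=2^{-|k-l|/2}$. So (9) bounds (10) by $25$.

*Proof of (P2).* Let $A\in\mathcal A$. By (1), its entry in row $(\lambda_t\mu,\emptyset)$ and column $(\mu,t)$ is an operator $a_t$ independent of $\mu$. Put $d=\|T^\pi e-A\|$.

Given $u=w_1\epsilon_1\cdots w_n\epsilon_n$, let $t_k$ be its prefix of length $2k$. The row $(\lambda_u,\emptyset)$ gives
$$\sum_{k<n}(w_{k+1}p_{t_k}e-a_{t_k})(w_{k+1}p_{t_k}e-a_{t_k})^*\le d^2 .$$
Apply the positive functional $2^{-n}\tau(p_u\,\cdot\,)$ and sum over $u$. By (8) and the parallelogram law,
$$d^2\ge\sum_{k<n}2^{-k-1}\sum_{|t|=2k}\sum_\pm\|\pm p_te-p_ta_t\|_\tau^2\ge\sum_{k<n}2^{-k}\sum_{|t|=2k}\tau(p_te)=n\tau(e).$$

### 4.4. Construction from an out-tree

We begin with a matrix completion problem. Its rows are indexed by the words $u$ of length $2n$, and its columns by the nonempty words $t\in\mathcal W$ of even length. Call a matrix *admissible* if it is supported on $\{(u,t):t\preceq u\}$.

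For any $t\in\mathcal W$, let $\iota_t$ be the column whose $u$-entry is $2^{-(n-|w(t)|)/2}p_u$ if $u\succeq t$, and zero otherwise. Then $\iota_tp_t=\iota_t$, and (8) gives
$$\iota_{t'}^*\iota_t=2^{-(|w(t')|-|w(t)|)/2}p_{t'}\qquad(t\preceq t').\tag{11}$$
Let $\bar t$ be $t$ with its last letter reversed. Define $M$ to be the matrix whose column $t$ is $\iota_{\bar t}$.

**Claim 1.** *There is an admissible $N$ over $B(\ell^2\Gamma)$ with $\|M^{\rm reg}-N\|\le5$.*

Write a column index as $t=b\epsilon$, with $|b|$ odd. Then $\iota_b=\iota_t+\iota_{\bar t}$. Let $Z$ have column $t$ equal to $2\iota_bq_{w(b)}p_{\bar t}$. By (F2), $2p_{\bar t}q_{w(b)}p_{\bar t}=p_{\bar t}$. So $N=M-Z$ has column $-2\iota_tq_{w(b)}p_{\bar t}$, and is admissible.

Since $q_{w(b)}$ commutes with $p_b=p_{b+}+p_{b-}$, we have
$$ZZ^*=4\sum_{k=1}^n\Pi_k,\qquad\Pi_k:=\sum_{|b|=2k-1}\iota_bq_{w(b)}\iota_b^*,$$
and each $\Pi_k$ is a projection. For $l>k$ and $|b|=2k-1$, equation (11) and (F1) give
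$$\iota_b^*\Pi_l\iota_b=2^{k-l}\sum_{\substack{b'\succeq b\\|b'|=2l-1}}p_{b'}q_{w(b')}=2^{k-l}p_b\sum_{\substack{w'\succeq w(b)\\|w'|=l}}q_{w'}\le2^{k-l}.$$
Both $\Pi_k$ and $\Pi_l$ are block diagonal for the partition of the rows by prefixes of length $2k-1$. Hence $\|\Pi_l\Pi_k\|\le2^{-(l-k)/2}$, and (9) gives $\|Z\|^2\le24$.

**Claim 2.** *If $\pi$ is finite-dimensional, $e\in B(K_\pi)$ is a projection and $N'$ is admissible over $B(K_\pi)$, then $\|M^\pi e-N'\|^2\ge n\tau(e)$.*

Let $Y=M^\pi e-N'$, with columns $Y_t$. For $u\succeq t$ we have $p_{\bar t}p_u=0$. So (11) gives $p_{\bar t}\iota_\emptyset^*Y_t=2^{-k/2}p_{\bar t}e$ when $|t|=2k$. Since $\iota_\emptyset$ is an isometry,
$$\|Y\|^2\ge\tau(\iota_\emptyset^*YY^*\iota_\emptyset)\ge\sum_t\|p_{\bar t}\iota_\emptyset^*Y_t\|_\tau^2=\sum_{k=1}^n2^{-k}\sum_{|t|=2k}\tau(p_te)=n\tau(e).$$

**Transfer to the graph.** Let $(\lambda_t)_{t\in\mathcal W}$ be an out-tree. For a path $\mu$, let $[\mu]$ be the integer vector counting its edges. Since $G_0$ is acyclic, a path in $G_0$ is determined by its range and this vector.

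For a matrix $Y=[Y_{u,t}]$, let $\widetilde Y$ have the entry $Y_{u,t}$ in row $(\nu,u)$ and column $(\mu,t)$ whenever
$$r(\nu)=r(\lambda_u),\qquad r(\mu)=r(\lambda_t),\qquad[\nu]-[\lambda_u]=[\mu]-[\lambda_t].\tag{12}$$
All other entries are zero. Grouping rows and columns by the common vector in (12) exhibits $\widetilde Y$ as a direct sum of submatrices of $Y$. Hence $\|\widetilde Y\|\le\|Y\|$.

If $t\preceq u$, write $\lambda_u=\rho_{u,t}\lambda_t$. Then (12) says exactly that $\nu=\rho_{u,t}\mu$. So for admissible $N$,
$$\widetilde N=\sum_{t\preceq u}L_{\rho_{u,t}}\otimes\theta_{u,t}\otimes N_{u,t}\in\mathcal A .$$

Take $T=\widetilde M$. Property (P0) is clear, and Claim 1 gives (P1). Compression to the rows $(\lambda_u,u)$ and columns $(\lambda_t,t)$ sends $T$ to $M$, and sends each element of $\mathcal A$ to an admissible matrix. So Claim 2 gives (P2). This completes the proof of Theorem A. ∎

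**Corollary 5.** *If $\mathcal T$ is the algebra of upper triangular operators on $\ell^2(\mathbb N)$, then $\mathcal T\bar\otimes\mathcal T$ is not hyper-reflexive.*

*Proof.* By Claim 1, every submatrix of $M^{\rm reg}$ that avoids the admissible positions has norm at most $5$. Lemma 4 and Claim 2 give a scalar matrix $Y=M^\pi e$ in which all such submatrices have norm at most $6$, but whose distance to the admissible matrices is at least $\sqrt{n/2}$.

Number the scalar rows lexicographically. The admissible positions of each column then form an interval $[l,r]$. Assign to row $i$ the point $(i,-i)$. Assign to such a column the point $(r+\alpha,-l+\alpha)$, with a different $\alpha\in(0,1)$ for each column. A position is admissible exactly when its row point is coordinatewise at most its column point.

Relabel the coordinates increasingly by natural numbers and extend $Y$ by zero to $\ell^2(\mathbb N^2)$. The invariant projections of $\mathcal T\bar\otimes\mathcal T$ are diagonal, so $\beta(Y)\le6$. The distance from $Y$ to the algebra is at least $\sqrt{n/2}$, and $n$ is arbitrary. ∎

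## 5. Proof of Theorem B

Now $K=\mathbb C$, so the graph itself must supply the coefficient spaces. The added vertices create more invariant subspaces. To control them we need an estimate that allows ranks proportional to the dimension.

The next lemma uses random unitaries as quantum expanders (compare [9]), together with the square-root measurement of quantum detection theory. Here $\|\cdot\|_2$ is the unnormalized Hilbert–Schmidt norm.

**Lemma 6.** *Let $B,k\ge1$ be integers, let $N\ge2$ be a power of $2$, and let $\delta>0$ satisfy $2B^2Nk^2\exp(-N\delta^2/64)<1$. There are unitaries $U_1,\dots,U_B$ on $(\mathbb C^k)^N$ with the following property. If $\rho_1,\dots,\rho_B$ are positive, block diagonal and of rank at most $\delta Nk$, then there are $q_c\ge0$ with $\sum q_c\le1$ and*
$$\sum_c\operatorname{Tr}\big((1-q_c)U_c\rho_cU_c^*\big)\le2\delta B\sum_c\operatorname{Tr}\rho_c .$$

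*Proof.* Index the blocks by $\mathbb Z_2^{\log_2N}$. Let $\mathsf H=N^{-1/2}[(-1)^{l\cdot j}]$, and put $U_c=(\bigoplus_lu_{c,l})(\mathsf H\otimes I)$, where the $u_{c,l}$ are independent Haar unitaries on $\mathbb C^k$.

For $X=\bigoplus X_j$, put $\hat X(p)=N^{-1}\sum_j(-1)^{p\cdot j}X_j$. The $(l,l+p)$ block of $U_cXU_c^*$ is $u_{c,l}\hat X(p)u_{c,l+p}^*$, and $\|X\|_2^2=N\sum_p\|\hat X(p)\|_2^2$. For $c\ne c'$ and block diagonal $X,Y$, it follows that
$$\langle U_cXU_c^*,U_{c'}YU_{c'}^*\rangle=N\sum_p\langle\Phi_p\hat X(p),\hat Y(p)\rangle,\qquad\Phi_p(Z)=\frac1N\sum_lv_lZv_{l+p}^*,$$
where the $v_l=u_{c',l}^*u_{c,l}$ are independent Haar unitaries.

Regard $\Phi_p$ as an operator on a Hilbert space of dimension $k^2$. For $p\ne0$, pairing $l$ with $l+p$ writes it as an average of $N/2$ independent mean-zero contractions. The operator $\Phi_0$ is an average of $N$ independent contractions with mean $Z\mapsto k^{-1}\operatorname{Tr}(Z)I$.

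We use the matrix Hoeffding inequality [15, Theorem 1.3], applied to self-adjoint dilations. It says that an average of $m$ independent mean-zero $D\times D$ matrices of norm at most $2$ has norm at least $\delta$ with probability at most $2D\exp(-m\delta^2/32)$. By a union bound, we can fix the unitaries so that $\|\Phi_p-\mathbb E\Phi_p\|\le\delta$ for all $p$ and all $c\ne c'$.

For block diagonal $X,Y$ of rank at most $\delta Nk$, this gives
$$|\langle U_cXU_c^*,U_{c'}YU_{c'}^*\rangle|\le\delta\|X\|_2\|Y\|_2+\frac{|\operatorname{Tr}X\operatorname{Tr}Y|}{Nk}\le2\delta\|X\|_2\|Y\|_2 .$$

Put $Z_c=U_c\rho_c^{1/2}U_c^*$, $Z=\sum Z_c$ and $S=\sum\operatorname{Tr}\rho_c$. The last estimate gives $\|Z\|_2^2\le(1+2\delta B)S$. Define $q_c=Z^{-1/2}Z_cZ^{-1/2}$, with inverses taken on the support of $Z$. Then $\sum q_c\le1$. In an eigenbasis of $Z$ on its support, with eigenvalues $z_i$,
$$\operatorname{Tr}(Zq_cZ_c)=\sum_{i,j}\sqrt{z_i/z_j}\,|(Z_c)_{ij}|^2\ge\|Z_c\|_2^2,$$
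by pairing $(i,j)$ with $(j,i)$. Summing over $c$ and applying Cauchy–Schwarz gives
$$S^2\le\|Z\|_2^2\sum_c\operatorname{Tr}(q_cZ_c^2).$$
Hence $\sum_c\operatorname{Tr}(q_cZ_c^2)\ge S/(1+2\delta B)\ge(1-2\delta B)S$. ∎

### The finite trees

Fix $n\ge2$. For a large power of two $M\ge n$, set
$$B_s=M^{3^{n-s}},\qquad m_0=1,\qquad m_{s+1}=B_sm_s,\qquad\delta_s=\frac1{nB_s}\qquad(0\le s\le n).$$
For $2\le s\le n$, Lemma 6 applies to $(B,N,k,\delta)=(B_s,B_{s-1},m_{s-1},\delta_s)$ once $M$ is large. Indeed, $N\delta^2\ge M/n^2$, while $B^2Nk^2$ is a fixed power of $M$.

Take a rooted tree of *nodes*, with the root at level $n$ and the leaves at level $0$, in which each node at level $s\ge1$ has $B_s$ children. Construct $G_n$ as follows.

* Replace each node $b$ at level $s$ by a directed line $I_b$ with $m_s$ vertices.
* For each child $c$ of $b$, add an edge from the last vertex of $I_c$ to the first vertex of $I_b$.
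* Continue the line of the root by a further line $I_*$ with $m_{n+1}$ vertices.

For a vertex $z$, identify $H_z$ with $\ell^2$ of the set of vertices reachable from $z$. An element of $\mathcal L_{G_n}$ is then $\bigoplus_zA|_{H_z}$, where $A=[A_{v,w}]$ is any matrix supported on the pairs with $v$ reachable from $w$.

Decompose $E=\ell^2(I_*)$ orthogonally into spaces $E_\omega$ of dimension $B_0$, one for each leaf $\omega$. For a node $b$, let $E_b$ be the sum of the spaces of its leaves, and let $P_b$ project onto $E_b$.

If $b$ is at level $s$ and $c$ is a child of $b$, then $\dim E_c=m_s$. Choose an isometry $f_c:\ell^2(I_b)\to E$ with range $E_c$. For $s=1$ the choice is arbitrary. For $s\ge2$, identify $E_c=\bigoplus_{d\text{ child of }c}E_d$ blockwise with $(\mathbb C^{m_{s-1}})^{B_{s-1}}$, and identify $\ell^2(I_b)$ with the same space. Take the maps $f_c^*|_{E_c}$, as $c$ runs over the children of $b$, to be the unitaries of Lemma 6.

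Define $T=\bigoplus_zT_z$ as follows. For $z\in I_*$, put $T_z=0$. Otherwise $z\in I_{b_j}$ for a node $b_j$ at some level $j$. Let $b_j,b_{j+1},\dots,b_n$ be the chain to the root. For each $s>j$, let $T_z$ equal $f_{b_{s-1}}$ on $\ell^2(I_{b_s})$. Let it vanish on the remaining basis vectors.

**The distance from $T$ to $\mathcal L_{G_n}$ is at least $\sqrt n/2$.** Suppose that $A\in\mathcal L_{G_n}$ and $\Delta=\|T-A\|<\sqrt n/2$. Let $a_b:\ell^2(I_b)\to E$ be the corresponding blocks of $A$. The summand indexed by the first vertex of $I_b$ shows that $\|a_b\|\le\Delta$.

The summand indexed by a leaf $\omega=b_0$ gives
$$\sum_{s=1}^n\|P_\omega(f_{b_{s-1}}-a_{b_s})\|_2^2\le\Delta^2\dim E_\omega .$$
Summing over the leaves, we get
$$\sum_b\ \sum_{c\text{ child of }b}\|P_c(f_c-a_b)\|_2^2\le\Delta^2\dim E .$$
If $b$ is at level $s\ge1$, the triangle inequality bounds its inner sum below by
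$$\big(\sqrt{B_sm_s}-\Delta\sqrt{m_s}\big)^2\ge\tfrac14\dim E_b,$$
because $B_s\ge n$. So each of the $n$ levels contributes at least $\frac14\dim E$. Hence $\Delta^2\ge n/4$, a contradiction.

**We have $\beta(T)\le5$.** Given $y$, we find $A\in\mathcal L_{G_n}$ with $\|(T-A)^*y\|\le5\|y\|$. This suffices, since $\langle Tx,y\rangle=\langle x,(T-A)^*y\rangle$ whenever $y\perp\mathcal L_{G_n}x$.

For $z\notin I_*$, let $y_z\in E$ be the $\ell^2(I_*)$-part of the component of $y$ in $H_z$. Say that $z$ is *under* a node if it lies on the line of that node or of one of its descendants.

Let $b$ be at level $s\ge2$. For each child $c$ of $b$, define a positive block diagonal operator on $E_c$ by
$$\rho_c=\sum_{d\text{ child of }c}\ \sum_{z\text{ under }d}(P_dy_z)(P_dy_z)^* .$$
There are $m_s/m_{j+1}$ descendants of $c$ at level $j$, each with $m_j$ vertices. Therefore
$$\operatorname{rank}\rho_c\le m_s\sum_{j\le s-2}B_j^{-1}\le m_s\,nB_s^{-9}\le\delta_sm_s .$$
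Take the operators $q_c$ given by Lemma 6. Since $(1-q_c)^2\le1-q_c$,
$$\sum_c\ \sum_{d\text{ child of }c}\ \sum_{z\text{ under }d}\|(1-q_c)f_c^*P_dy_z\|^2\le\frac2n\sum_{z\text{ under }b}\|y_z\|^2.\tag{13}$$

Put $a_b=\sum_cf_cq_c$. Its range lies in $E_b$, and $a_b^*a_b=\sum q_c^2\le1$. At levels $0$ and $1$, put $a_b=0$. Let $A\in\mathcal L_{G_n}$ have the blocks $a_b$ and no other nonzero entries.

Fix $z\in I_{b_j}$, with chain $b_j,\dots,b_n$, and consider the $H_z$-component of $(T-A)^*y$. Its coordinates in $I_{b_j}$ and $I_{b_{j+1}}$ contribute at most $\|y_z\|^2$ and $4\|y_z\|^2$ to the squared norm. For $s\ge j+2$, write $(b,c,d)=(b_s,b_{s-1},b_{s-2})$. The part in $\ell^2(I_b)$ is
$$(f_c-a_b)^*y_z=(1-q_c)f_c^*P_dy_z+(f_c-a_b)^*(P_b-P_d)y_z .$$
Its squared norm is at most
$$2\|(1-q_c)f_c^*P_dy_z\|^2+8\|(P_b-P_d)y_z\|^2.$$
The projections along the chain are nested, so $\sum_s\|(P_{b_s}-P_{b_{s-2}})y_z\|^2\le2\|y_z\|^2$. Summing over $z$ and applying (13) at each level gives
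$$\|(T-A)^*y\|^2\le(1+4+16+4)\|y\|^2=25\|y\|^2.$$

Together the two estimates give $\kappa(G_n)\ge\sqrt n/10$.

### The infinite tree

Take a forward infinite line and disjoint copies of all the $G_n$. Add an edge from the last vertex of $G_n$ to the $n$-th vertex of the line. The result is a locally finite tree $G$ in which each vertex emits exactly one edge.

Let $P=\sum_{v\in G_n}L_v$. No edge enters $G_n$, so $P\mathcal H_G=\mathcal H_{G_n}$ and $P\mathcal L_GP=\mathcal L_{G_n}\oplus0\subset\mathcal L_G$. Both estimates therefore hold for $T\oplus0$. Thus $\kappa(G)\ge\sqrt n/10$ for every $n$. ∎

## 6. Proof of Theorem C

Let $J_n$ have vertices $v_0,\dots,v_n$, with two edges from $v_i$ to $v_{i+1}$ for each $i<n$. Put $N_n=\dim\mathcal H_{J_n}$. Add a vertex $z_n$ that emits $N_n$ edges to each vertex of $J_n$. Let $G$ be the disjoint union of these finite acyclic graphs. Then $G_0=G$, and $h^+(v_0)\ge n$ in $J_n$. By Theorem A, $\kappa_c(G)=\infty$.

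Now take $K=\mathbb C$ and $T\in B(\mathcal H_G)$. Let $Z=\{z_n:n\ge1\}$, and let $F$ be the set of all other vertices. Lemma 2(i) gives $d_Z(T)\le(\sqrt5+3)\beta$.

The restriction of $\mathcal L_G$ to $\bigoplus_{w\in J_n}H_w=\mathcal H_{J_n}$ is $\mathcal L_{J_n}$. By finite-dimensional duality, the distance $\Delta_n$ from $\bigoplus_{w\in J_n}T_w$ to $\mathcal L_{J_n}$ is attained by a block diagonal annihilating functional of norm at most one. Its rank is at most $N_n$. So
$$\Delta_n=\Big|\sum_{i=1}^{N_n}\langle T_{w_i}x_i,y_i\rangle\Big|$$
for some vertices $w_i\in J_n$ and vectors $x_i,y_i\in H_{w_i}$ satisfying (2).

Choose distinct edges $\nu_i$ from $z_n$ to $w_i$. They are pairwise incomparable, and $\nu_i$ is incomparable with the vertex $w_i$. Lemma 1(b) and (d) give $\Delta_n\le3\beta$.

Let $X_w$, $w\in F$, be the blocks of best approximants in the algebras $\mathcal L_{J_n}$. They satisfy (5), and $\|T_w-X_w\|\le3\beta$. Each $\mu\in\mathcal E_F$ is either a vertex or an edge leaving $Z$. So Lemma 1(b) gives $\|T_\mu-X_{r(\mu)}\|\le5\beta$. By (6), $d_F(T)\le(\sqrt5+5)\beta$. Finally, (3) gives
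$$\kappa(G)^2\le(\sqrt5+3)^2+(\sqrt5+5)^2<81.\qquad∎$$

## References

1. W. Arveson, *Interpolation problems in nest algebras*, J. Funct. Anal. 20 (1975).
2. H. Bercovici, *Hyper-reflexivity and the factorization of linear functionals*, J. Funct. Anal. 158 (1998).
3. K. R. Davidson, *The distance to the analytic Toeplitz operators*, Illinois J. Math. 31 (1987).
4. K. R. Davidson, A. Dor-On and B. Li, *Structure of free semigroupoid algebras*, arXiv:1709.06637.
5. K. R. Davidson and R. H. Levene, *1-hyperreflexivity and complete hyperreflexivity*, arXiv:math/0509182.
6. M. W. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.
7. G. K. Eleftherakis and E. Papapetros, *The similarity problem and hyperreflexivity of von Neumann algebras*, arXiv:2306.07605.
8. A. H. Fuller and M. Kennedy, *Isometric tuples are hyperreflexive*, Indiana Univ. Math. J. 62 (2013).
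9. M. B. Hastings, *Random unitaries give quantum expanders*, Phys. Rev. A 76 (2007).
10. L. Helmer, *Reflexivity of non-commutative Hardy algebras*, J. Funct. Anal. 272 (2017).
11. F. Jaëck and S. C. Power, *Hyper-reflexivity of free semigroupoid algebras*, Proc. Amer. Math. Soc. 134 (2006); arXiv:math/0311201.
12. K. Kliś and M. Ptak, *k-hyperreflexive subspaces*, Houston J. Math. 32 (2006).
13. D. W. Kribs and S. C. Power, *Free semigroupoid algebras*, arXiv:math/0309394.
14. D. W. Kribs and S. C. Power, *Partly free algebras from directed graphs*, arXiv:math/0309393.
15. J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012); arXiv:1004.4389.
16. S. Wassermann, *On tensor products of certain group C\*-algebras*, J. Funct. Anal. 23 (1976).
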